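\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\wz{\tilde}
\newcommand{\Cay}{{\rm Cay}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\cA}{\mathcal{A}}

\title[Locally semicomplete digraphs without commutativity]{Locally semicomplete weakly distance-regular digraphs without commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yang, Li and Wang classified the commutative weakly distance-regular digraphs which are locally semicomplete. We remove the assumption of commutativity, and require only that one out-neighbourhood or one in-neighbourhood is semicomplete. This is deduced from a structure theorem for all regular digraphs: a connected regular digraph with semicomplete out-neighbourhoods is semicomplete, or arises from a power of a directed cycle or from the double of a tournament by substituting regular semicomplete digraphs for the vertices.
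\end{abstract}

\maketitle

\section{Introduction}

All digraphs in this paper are finite and nonempty, without loops or multiple arcs. The vertex set of a digraph $\Gamma$ is $V(\Gamma)$, and $\Gamma[U]$ is the subdigraph induced on $U$. We write $x\to y$ when $(x,y)$ is an arc, and put $N^+(x)=\{y\mid x\to y\}$ and $N^-(x)=\{y\mid y\to x\}$. Two opposite arcs form an \emph{edge}, and $K_m$ is the digraph on $m$ vertices with all possible edges. Two vertices are \emph{joined} if there is at least one arc between them, and $\Gamma$ is \emph{connected} if the graph of joined pairs is connected. If $|N^+(x)|=|N^-(x)|=k$ for every $x$, then $\Gamma$ is \emph{regular} of \emph{valency} $k$. The digraph $\Cay(\mathbb Z_n,X)$ has vertex set $\mathbb Z_n$, with $x\to y$ when $y-x\in X$.

Let $\Delta$ and $\Sigma_x$ ($x\in V(\Delta)$) be digraphs. To form the \emph{generalized lexicographic product} $\Delta\circ(\Sigma_x)_{x\in V(\Delta)}$, take the disjoint union of the $\Sigma_x$, and add all arcs from $V(\Sigma_x)$ to $V(\Sigma_y)$ whenever $x\to y$ in $\Delta$. The set $V(\Sigma_x)$ is the \emph{fibre} over $x$. When every $\Sigma_x$ is a copy of $\Sigma$, the product is written $\Delta\circ\Sigma$.

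Paths and circuits are always directed, and $\Gamma$ is \emph{strongly connected} if each vertex can be reached from each other vertex by a path. In that case $\partial(x,y)$ denotes the least length of a path from $x$ to $y$. The pair $\wz\partial(x,y)=(\partial(x,y),\partial(y,x))$ is the \emph{two-way distance}, and $\wz\partial(\Gamma)$ is the set of its values. The \emph{type} of an arc $(x,y)$ is $\wz\partial(x,y)$.

Following Wang and Suzuki \cite{WS03}, a strongly connected digraph $\Gamma$ is \emph{weakly distance-regular} if, for all $\wz i,\wz j\in\wz\partial(\Gamma)$, the size of
$$\{z\mid\wz\partial(x,z)=\wz i,\ \wz\partial(z,y)=\wz j\}$$
depends only on $\wz h=\wz\partial(x,y)$. These sizes are the \emph{intersection numbers} $p^{\wz h}_{\wz i,\wz j}$. If they are symmetric in $\wz i$ and $\wz j$, then $\Gamma$ is \emph{commutative}.

A digraph, or a set of its vertices, is \emph{semicomplete} if any two of its vertices are joined. We call $\Gamma$ \emph{locally out-semicomplete} if every $N^+(x)$ is semicomplete, \emph{locally in-semicomplete} if every $N^-(x)$ is semicomplete, and \emph{locally semicomplete} if it is both. The last class is due to Bang-Jensen \cite{BJ90}. General structure theorems for it, or for its members without edges, were obtained by Huang \cite{H95}, by Bang-Jensen, Guo, Gutin and Volkmann \cite{BGGV97}, and by Aboulker, Aubian and Charbit \cite{AAC}.

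Yang, Li and Wang \cite[Theorem 1.1]{YLW} determined the commutative weakly distance-regular digraphs which are locally semicomplete but not semicomplete. Their proof uses commutativity throughout. The later classifications for semicomplete multipartite digraphs \cite{LYW} and for $s$-quasi-transitive digraphs \cite{LY} also assume it. Here we show that in the locally semicomplete case commutativity is a consequence of the other hypotheses, and that one side of the local condition is enough.

One construction is needed for the statements. A \emph{tournament} $T$ is a semicomplete digraph without edges. Its \emph{skew matrix} $S$ has zero diagonal, and $S_{uv}=-S_{vu}=1$ when $u\to v$. The \emph{double} $D(T)$ has vertex set $V(T)\times\{1,-1\}$, with
$$(u,\varepsilon)\to(v,\delta)\quad\text{if and only if}\quad\varepsilon\delta S_{uv}=1.$$
In other words, each arc $(u,v)$ of $T$ is replaced by the circuit $((u,1),(v,1),(u,-1),(v,-1))$. This is the double cover used by Babai and Cameron \cite{BC00} to study switching classes of tournaments.

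\begin{thm}\label{main1}
For a digraph $\Gamma$ which is not semicomplete, the following are equivalent.
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\Gamma$ is weakly distance-regular, and $N^+(x)$ or $N^-(x)$ is semicomplete for some vertex $x$.
\item $\Gamma$ is weakly distance-regular, commutative and locally semicomplete.
\item Up to isomorphism, $\Gamma$ is one of
\begin{enumerate}[label={\upshape(\roman*)}]
\item $D(T)\circ K_m$;
\item $\Cay(\mathbb Z_6,\{1,2\})\circ K_m$;
\item $\Cay(\mathbb Z_{iq},\{1,i\})\circ(\Sigma_x)_{x\in\mathbb Z_{iq}}$.
\end{enumerate}
\end{enumerate}
In {\rm(c)}, $m\geq1$, $i\in\{1,2\}$ and $q\geq4$; the tournament $T$ has at least four vertices and its skew matrix $S$ makes $I+S$ a Hadamard matrix; and the $\Sigma_x$ are semicomplete weakly distance-regular digraphs, possibly complete, with the same intersection numbers.
\end{thm}

The list in (c) is that of \cite{YLW}, regrouped (see Remark \ref{team}). Thus no new examples appear.

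\begin{cor}\label{cor1}
A weakly distance-regular digraph with a semicomplete out-neighbourhood or in-neighbourhood is commutative.
\end{cor}

The product structure in Theorem \ref{main1} does not depend on weak distance-regularity at all. Our second theorem obtains it from regularity alone.

\begin{thm}\label{main2}
For a connected regular digraph $\Gamma$ which is not semicomplete, the following are equivalent.
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\Gamma$ is locally out-semicomplete or locally in-semicomplete.
\item $\Gamma$ is locally semicomplete.
\item $\Gamma\simeq\Delta\circ(\Sigma_x)_{x\in V(\Delta)}$, where each $\Sigma_x$ is regular and semicomplete, and $\Delta$ is one of
\begin{enumerate}[label={\upshape(\roman*)}]
\item $\Cay(\mathbb Z_n,\{1,2,\ldots,r\})$, with $r\geq1$ and $n\geq2r+2$;
\item $D(T)$, with $T$ any tournament on at least two vertices.
\end{enumerate}
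\end{enumerate}
\end{thm}

We call the digraphs $\Delta$ in Theorem \ref{main2} (c) \emph{basic}. Remark \ref{sharp} shows that regularity cannot be weakened to constant out-valency, to constant in-valency, or to equality of the two valencies at each vertex. The theorem applies to every connected union of non-diagonal relations of an association scheme, and it has the following consequence.

\begin{cor}\label{cor2}
The connected vertex-transitive digraphs which are locally out-semicomplete but not semicomplete are, up to isomorphism, exactly the products $\Delta\circ\Sigma$ with $\Delta$ basic, $\Sigma$ semicomplete, and both factors vertex-transitive.
\end{cor}

Section 2 collects elementary facts and reduces the one-sided condition to the two-sided one. In Section 3 we write a regular locally semicomplete digraph as a product, and in Section 4 we show that the quotient is basic. Section 5 decides which products are weakly distance-regular. The results stated above are proved in Section 6. None of the classification theorems just cited is used.

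\section{Preliminaries}

We write $x\perp y$ if $x$ and $y$ are distinct and not joined, and put $Z(x)=\{y\mid x\perp y\}$. Let $Z$ be the $(0,1)$-matrix of the relation $\perp$, let $A$ (or $A_\Gamma$) be the adjacency matrix, and let $J$ be the all-ones matrix. A digraph is locally semicomplete exactly when
\begin{equation}\label{star}
x\perp y\ \Longrightarrow\ N^+(x)\cap N^+(y)=N^-(x)\cap N^-(y)=\emptyset.
\end{equation}

\begin{lemma}\label{oneside}
Suppose that $|N^+(x)|=|N^-(x)|$ for every vertex $x$ of $\Gamma$. Then $\Gamma$ is locally out-semicomplete if and only if it is locally in-semicomplete.
\end{lemma}
\begin{proof}
Define a matrix $W$ as follows. Put $W_{xy}=1/2$ if $x=y$ or if there is an edge between $x$ and $y$, and put $W_{xy}=A_{xy}$ otherwise. Then $W+W^\top+Z=J$. By hypothesis, row $x$ and column $x$ of $W$ have the same sum $w_x$, so
$$\tr(WJW^\top)=\sum_xw_x^2=\tr(W^\top JW).$$
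Since the trace is invariant under cyclic shifts of the factors, we also have
$$\tr\big(W(W+W^\top)W^\top\big)=\tr\big(W^\top(W+W^\top)W\big).$$
Subtraction gives $\tr(WZW^\top)=\tr(W^\top ZW)$, that is,
$$\sum_x\sum_{y\perp z}W_{xy}W_{xz}=\sum_x\sum_{y\perp z}W_{yx}W_{zx}.$$
All terms are nonnegative. The left side vanishes exactly when $\Gamma$ is locally out-semicomplete, and the right side exactly when $\Gamma$ is locally in-semicomplete.
\end{proof}

For a strongly connected digraph $\Gamma$ and $\wz i\in\wz\partial(\Gamma)$, let $A_{\wz i}(\Gamma)$ be the $(0,1)$-matrix of the pairs at two-way distance $\wz i$. Let $\cA(\Gamma)$ be the complex span of these matrices. It consists of the matrices whose $(x,y)$-entry depends only on $\wz\partial(x,y)$. Hence it contains $A$, $A^\top$, $Z$ and $J$, and all its members have constant diagonal.

By definition, $\Gamma$ is weakly distance-regular exactly when $\cA(\Gamma)$ is closed under multiplication. The intersection numbers are then the structure constants, and $\Gamma$ is commutative exactly when this algebra is. Moreover, each $A_{\wz i}(\Gamma)$ then has all row and column sums equal to a positive integer $k_{\wz i}$, as one sees from the diagonals of its products with its transpose. In particular, $\Gamma$ is regular.

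The next lemma is well known; for its first part compare \cite[Proposition 3.5]{YZW}.

\begin{lemma}\label{semi}
A regular semicomplete digraph $\Sigma$ is strongly connected, and $\wz\partial(\Sigma)\subseteq\{(0,0),(1,1),(1,2),(2,1)\}$. If $\Sigma$ is weakly distance-regular, then it is commutative.
\end{lemma}
\begin{proof}
If there were no path of length at most $2$ from $y$ to $x$, then $N^+(y)\cup\{y\}\subseteq N^+(x)$, contrary to regularity. This proves the first statement.

If $\Sigma$ is weakly distance-regular, then the algebra $\cA(\Sigma)$ is closed under conjugate transposition, and so is a direct sum of full matrix algebras. Its dimension is at most $4$, and it has the one-dimensional ideal $\mathbb CJ$. Hence every summand has dimension $1$.
\end{proof}

\begin{lemma}\label{product}
Let $\Gamma=\Delta\circ(\Sigma_x)_{x\in V(\Delta)}$, where $\Delta$ is basic and each $\Sigma_x$ is regular and semicomplete. Let $a\in V(\Sigma_x)$ and $b\in V(\Sigma_y)$.
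\begin{enumerate}
\item\label{product-1} $\Gamma$ is strongly connected and locally semicomplete, and $Z(a)\ne\emptyset$.
\item\label{product-2} $Z(a)=Z(b)$ if and only if $x=y$.
\item\label{product-3} $\partial_\Gamma(a,b)$ equals $\partial_\Delta(x,y)$ if $x\neq y$, and $\partial_{\Sigma_x}(a,b)$ if $x=y$.
\end{enumerate}
\end{lemma}
\begin{proof}
In $\Cay(\mathbb Z_n,\{1,\ldots,r\})$ we have $Z(x)=\{x+r+1,\ldots,x+n-r-1\}$, and in $D(T)$ we have $Z((u,\varepsilon))=\{(u,-\varepsilon)\}$. In both cases these sets are nonempty and pairwise distinct, \eqref{star} holds, and $\Delta$ is strongly connected.

The set $Z(a)$ is the union of the fibres over $Z(x)$. The set $N^+(a)$ lies in the union of the fibres over $\{x\}\cup N^+(x)$, which is semicomplete, and similarly for $N^-(a)$. If $x\ne y$, then a path from $x$ to $y$ lifts to a path from $a$ to $b$ of the same length, while a path from $a$ to $b$ projects to a path from $x$ to $y$ which is no longer. If $x=y$, then $\partial_{\Sigma_x}(a,b)\leq2$ by Lemma \ref{semi}, and this distance is the same in $\Gamma$ because $\Sigma_x$ is an induced subdigraph. All three statements follow.
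\end{proof}

\section{Blocks}

Throughout this section, $\Gamma$ is connected, regular of valency $k$, locally semicomplete and not semicomplete. We call a digraph $\Delta$ \emph{reduced} if it has the following three properties.
\begin{enumerate}[label={\upshape(R\arabic*)}]
\item\label{R1} $\Delta$ is connected, locally semicomplete and has no edges.
\item\label{R2} For every vertex $x$, the set $Z(x)$ is nonempty and contains no circuit.
\item\label{R3} If $x\to y$, then $N^+(y)\nsubseteq N^+(x)$ and $N^-(x)\nsubseteq N^-(y)$.
\end{enumerate}

\begin{prop}\label{decomp}
We have $\Gamma\simeq\Delta\circ(\Sigma_x)_{x\in V(\Delta)}$ for a reduced digraph $\Delta$ and regular semicomplete digraphs $\Sigma_x$.
\end{prop}

For a nonempty set $H$ of vertices, put $Z(H)=\bigcap_{h\in H}Z(h)$. A \emph{block} is a set $H$ which is maximal subject to $\Gamma[H]$ being strongly connected and $Z(H)$ being nonempty. The idea of contracting such sets is close to the contraction of maximal hubs in \cite{AAC}, where a common in-neighbour or out-neighbour plays the role of our common non-neighbour. Two lemmas prepare the proof.

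\begin{lemma}\label{cover}
Every vertex lies in a block.
\end{lemma}
\begin{proof}
Choose $y\perp z$. By \eqref{star}, the sets $\{y\}\cup N^+(y)$ and $\{z\}\cup N^+(z)$ are disjoint, so $|V(\Gamma)|\geq2k+2$. Any vertex $x$ is joined to at most $2k$ vertices. Hence $Z(x)\neq\emptyset$, and $\{x\}$ extends to a block.
\end{proof}

\begin{lemma}\label{block}
Let $H$ be a block.
\begin{enumerate}
\item\label{block-1} If $v\notin H\cup Z(H)$, then $H\subseteq N^-(v)\setminus N^+(v)$ or $H\subseteq N^+(v)\setminus N^-(v)$.
\item\label{block-2} $\Gamma[H]$ is regular and semicomplete, and $Z(h)=Z(H)$ for all $h\in H$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Fix $z\in Z(H)$, and note that $z\neq v$. Suppose that $h\to v\to h'$ for some $h,h'\in H$, possibly equal. By \eqref{star}, $z\perp h$ excludes $z\to v$, and $z\perp h'$ excludes $v\to z$. So $z\in Z(H\cup\{v\})$. As $\Gamma[H\cup\{v\}]$ is strongly connected, this contradicts the maximality of $H$.

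Thus all arcs between $v$ and $H$ have the same direction, and there is at least one. By symmetry, assume that they end at $v$. If $h,h'\in H$ satisfy $h\to v$ and $h\to h'$, then $h'$ and $v$ are joined, so $h'\to v$. Since $\Gamma[H]$ is strongly connected, we get $H\subseteq N^-(v)$.

(ii) Since $H\neq V(\Gamma)$ and $\Gamma$ is connected, there is a vertex $v$ as in (i). Hence $H$ is semicomplete. Together with (i), this gives $Z(h)=Z(H)$. By (i), all vertices of $H$ have the same out-neighbours and the same in-neighbours outside $H$. So $\Gamma[H]$ has constant out-valency and constant in-valency, and counting its arcs shows that the two are equal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{decomp}]
If two blocks $H$ and $H'$ share a vertex $h$, then $Z(H)=Z(h)=Z(H')$ and $\Gamma[H\cup H']$ is strongly connected, so $H=H'$. By Lemma \ref{cover}, the blocks partition $V(\Gamma)$. Let $\Delta$ be the digraph on the set of blocks in which $H\to H'$ when $H\ne H'$ and $\Gamma$ has an arc from $H$ to $H'$. By Lemma \ref{block}, $\Delta$ has no edges, and $\Gamma\simeq\Delta\circ(\Gamma[H])_{H\in V(\Delta)}$ with regular semicomplete fibres.

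The digraph $\Delta$ is connected and is isomorphic to an induced subdigraph of $\Gamma$, so \ref{R1} holds. For a block $H$, the set $Z(H)$ is a nonempty union of blocks, namely those not joined to $H$ in $\Delta$. If some of them formed a circuit of $\Delta$, then their union $U$ would induce a strongly connected subdigraph with $H\subseteq Z(U)$, contrary to the maximality of blocks. This proves \ref{R2}.

Finally, let $H\to H'$, $a\in H$ and $b\in H'$. If $N^+_\Delta(H')\subseteq N^+_\Delta(H)$, then $N^+_\Gamma(b)\cup\{b\}\subseteq N^+_\Gamma(a)$. If $N^-_\Delta(H)\subseteq N^-_\Delta(H')$, then $N^-_\Gamma(a)\cup\{a\}\subseteq N^-_\Gamma(b)$. Both are impossible because $\Gamma$ is regular, so \ref{R3} holds.
\end{proof}

\section{Reduced digraphs}

Throughout this section, $\Delta$ is a reduced digraph. Our aim is the following result.

\begin{prop}\label{reduced}
$\Delta$ is isomorphic to a basic digraph.
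\end{prop}

Reversing all arcs preserves \ref{R1}--\ref{R3}. By \ref{R1} and \ref{R2}, every vertex lies on an arc, and then \ref{R3} shows that it has both an in-neighbour and an out-neighbour. A \emph{source} (resp.\ \emph{sink}) of a vertex set $U$ is a vertex of $U$ with no in-neighbour (resp.\ out-neighbour) in $U$. By \ref{R2}, each nonempty subset of $Z(x)$ has a source and a sink. From \eqref{star} we obtain
\begin{equation}\label{inn}
N^-(u)\subseteq N^+(x)\cup Z(x)\quad\text{for all }u\in Z(x).
\end{equation}

\begin{lemma}\label{source}
Let $x\perp u$. Then $u$ is a source of $Z(x)$ if and only if $x$ is a sink of $Z(u)$. In that case $N^+(x)=N^-(u)$.
\end{lemma}
\begin{proof}
Let $u$ be a source of $Z(x)$. By \eqref{inn}, $N^-(u)\subseteq N^+(x)$. Suppose that $x\to y$ for some $y\in Z(u)$. By \ref{R3}, there is $w\in N^+(y)\setminus N^+(x)$. We have $w\neq x$ since there are no edges, and $w\neq u$ since $y\perp u$. Moreover, $w\notin N^-(u)$ since $w\notin N^+(x)$, and $w\notin N^+(u)$ by \eqref{star} applied to $y\perp u$. Hence $w\in Z(u)$.

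Pick $v\in N^-(u)$. Then $x\to v$ and $v\notin\{y,w\}$. Since $y,w\in Z(u)$, neither of them lies in $N^+(v)$, by \eqref{star}. Now $y,v\in N^+(x)$ gives $y\to v$. Next, $w,v\in N^+(y)$ gives $w\to v$. Finally, $w,x\in N^-(v)$ and $w\notin N^+(x)$ give $w\to x$. So $(x,y,w)$ is a circuit in $Z(u)$, contrary to \ref{R2}. Therefore $x$ is a sink of $Z(u)$.

The same argument in the reversed digraph shows that if $x$ is a sink of $Z(u)$, then $N^+(x)\subseteq N^-(u)$ and $u$ is a source of $Z(x)$.
\end{proof}

\begin{lemma}\label{phi}
Each set $Z(x)$ has a unique source $\varphi(x)$. The map $\varphi$ is an automorphism of $\Delta$, and
\begin{equation}\label{rule}
x\to y\quad\text{if and only if}\quad y\to\varphi(x).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{source}, two distinct sources of $Z(x)$ would have the same nonempty set of in-neighbours. They would then be joined, which is impossible for two sources. So the source is unique, and by symmetry so is the sink. Lemma \ref{source} gives \eqref{rule}. It also shows that $x$ is the sink of $Z(\varphi(x))$, so $\varphi$ is injective. Applying \eqref{rule} twice, we see that $x\to y$ if and only if $\varphi(x)\to\varphi(y)$.
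\end{proof}

\begin{lemma}\label{regular}
$\Delta$ is regular.
\end{lemma}
\begin{proof}
By Lemma \ref{phi}, all vertices $x$ and $y$ satisfy
$$|N^+(x)\cap N^+(y)|=|N^-(\varphi(x))\cap N^-(\varphi(y))|=|N^-(x)\cap N^-(y)|.$$
In particular $|N^+(y)|=|N^-(y)|$. Let $x\to y$, and put $B=N^+(x)\cap N^-(y)$. By \ref{R1}, we have disjoint unions
\begin{align*}
N^+(x)&=\{y\}\cup B\cup(N^+(x)\cap N^+(y)),\\
N^-(y)&=\{x\}\cup B\cup(N^-(x)\cap N^-(y)).
\end{align*}
Hence $|N^+(x)|=|N^-(y)|=|N^+(y)|$. The lemma follows because $\Delta$ is connected.
\end{proof}

The second case below uses a successor map, as does the treatment of in-round digraphs in \cite[Section 2]{AAC}.

\begin{proof}[Proof of Proposition~\ref{reduced}]
Let $\Delta$ have $n$ vertices and valency $r\geq1$. Then $|Z(x)|=n-2r-1$ for all $x$, so $n\geq2r+2$.

\textbf{Case 1.} $n=2r+2$.

Here $Z(x)=\{\varphi(x)\}$, so $\varphi$ is an involution without fixed points. A set of representatives of its orbits induces a tournament $T$ on $r+1$ vertices. By \eqref{rule}, each arc $(u,v)$ of $T$ yields the circuit $(u,v,\varphi(u),\varphi(v))$. As $\Delta$ has no edges, there are no further arcs between these two orbits. Thus $\Delta\simeq D(T)$.

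\textbf{Case 2.} $n\geq2r+3$.

Given a vertex $u$, put $x=\varphi^{-1}(u)$ and choose a source $\sigma(u)$ of the nonempty set $Z(x)\setminus\{u\}$. Since $u$ is the only source of $Z(x)$, we have $u\to\sigma(u)$. By \eqref{inn} and \eqref{rule},
$$N^-(\sigma(u))\subseteq N^+(x)\cup\{u\}=N^-(u)\cup\{u\}.$$
So no out-neighbour of $u$ is an in-neighbour of $\sigma(u)$. Since $N^+(u)$ is semicomplete, we obtain
\begin{equation}\label{succ}
u\to w\ \text{ and }\ w\neq\sigma(u)\ \Longrightarrow\ \sigma(u)\to w.
\end{equation}

Suppose that $\sigma(u)=\sigma(v)$ with $u\ne v$. Then $u$ and $v$ are joined, say $u\to v$, and \eqref{succ} gives $\sigma(v)\to v$. This creates an edge, which is impossible. So $\sigma$ is a permutation.

Let $O$ be an orbit of $\sigma$, and let $u\in O$. By \eqref{succ}, a vertex $w\notin O$ with an in-neighbour in $O$ satisfies $O\subseteq N^-(w)$. We have $\sigma(u)\to\varphi(u)$ by \eqref{rule}, whereas $u\perp\varphi(u)$. Therefore $\varphi(u)\in O$. Since $u$ and $\varphi(u)$ have no common out-neighbour, it follows that no arc leaves $O$. This holds for every orbit and $\Delta$ is connected, so there is only one orbit.

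Identify $V(\Delta)$ with $\mathbb Z_n$ so that $\sigma(u)=u+1$. If $2\leq j<n$ and $w-j\to w$, then $w-(j-1)\to w$ by \eqref{succ}. Hence $N^-(w)=\{w-1,\ldots,w-r\}$ for every $w$, and $\Delta\simeq\Cay(\mathbb Z_n,\{1,\ldots,r\})$.
\end{proof}

\section{Basic digraphs and their products}

We now determine the weakly distance-regular basic digraphs, and then treat their products.

\begin{prop}\label{basicwdr}
For a basic digraph $\Delta$ with adjacency matrix $A$, the following are equivalent.
\begin{enumerate}[label={\upshape(\alph*)}]
\item For arcs $(x,y)$, the number $(A^2)_{xy}$ depends only on the type of $(x,y)$.
\item $\Delta$ is weakly distance-regular and commutative.
\item $\Delta$ is isomorphic to $\Cay(\mathbb Z_q,\{1\})$ with $q\geq4$, to $\Cay(\mathbb Z_{2q},\{1,2\})$ with $q\geq3$, or to $D(T)$ with $T$ as in Theorem \ref{main1}.
\end{enumerate}
\end{prop}

The proof rests on a count in $D(T)$. For a vertex $x=(u,\varepsilon)$ of $D(T)$, write $x'=(u,-\varepsilon)$. The map $\rho:(x,y)\mapsto(y,x')$ permutes the arcs of $D(T)$.

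\begin{lemma}\label{double}
Let $T$ be a tournament on $t\geq2$ vertices with skew matrix $S$. Let $b(x,y)$ be the number of paths of length $2$ from $x$ to $y$ in $D(T)$.
\begin{enumerate}
\item\label{double-1} $b(x,y)=b(y,x)$, $b(x,x)=0$ and $b(x,x')=t-1$.
\item\label{double-2} $b(e)+b(\rho(e))=t-2$ for every arc $e$.
\item\label{double-3} $I+S$ is a Hadamard matrix if and only if $b(e)=(t-2)/2$ for every arc $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
The values of $b(x,x)$ and $b(x,x')$ follow from the absence of edges and from $N^+(x)=N^-(x')$. Let $x=(u,\varepsilon)$ and $y=(v,\delta)$ with $u\ne v$. The middle vertex of a path of length $2$ from $x$ to $y$ has the form $(w,\varepsilon S_{uw})$ with $w\notin\{u,v\}$. Such a vertex lies in $N^-(y)$ exactly when $\varepsilon\delta S_{uw}S_{wv}=1$. Hence
$$b(x,y)=\sum_{w\ne u,v}\frac{1+\varepsilon\delta S_{uw}S_{wv}}2=\frac{t-2+\varepsilon\delta(S^2)_{uv}}2.$$
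Since $S^2$ is symmetric, (i) and (ii) follow. Since $(I+S)(I+S)^\top=I-S^2$, the matrix $I+S$ is Hadamard exactly when $S^2$ is diagonal. This gives (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{basicwdr}]
Clearly (b) implies (a). We next assume (a) and prove (c).

\textbf{Case 1.} $\Delta=\Cay(\mathbb Z_n,\{1,\ldots,r\})$ with $n\geq2r+2$.

For $1\leq j\leq r$, the arc $(0,j)$ has type $(1,\lceil(n-j)/r\rceil)$, and $(A^2)_{0j}=j-1$. By (a), the $r$ numbers $\lceil(n-j)/r\rceil$ are distinct. They take at most two values, so $r\leq2$. If $r=2$, their distinctness forces $n$ to be even. Thus (c) holds.

\textbf{Case 2.} $\Delta=D(T)$, where $T$ has $t\geq2$ vertices.

If $t=2$, then $\Delta\simeq\Cay(\mathbb Z_4,\{1\})$. Reversing all arcs of $T$ at a vertex $u$ only interchanges $(u,1)$ and $(u,-1)$ in $D(T)$. So for $t=3$ we may take $T=\Cay(\mathbb Z_3,\{1\})$. Then $(u,1)\mapsto2u$, $(u,-1)\mapsto2u+3$ is an isomorphism onto $\Cay(\mathbb Z_6,\{1,2\})$.

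Let $t\geq4$. By Lemma \ref{double} \ref{double-1}, an arc $e$ with $b(e)>0$ has type $(1,2)$. By (a), $b$ takes a single value $\beta$ on all such arcs. If $y,z\in N^+(x)$ and $y\to z$, then $b(x,z)>0$. As $N^+(x)$ is semicomplete, each vertex is therefore the tail of at most one arc with $b=0$. So at most $2t$ arcs have $b=0$.

There are $2t(t-1)>4t$ arcs, so some arc $e$ satisfies $b(e)=b(\rho(e))=\beta$. By Lemma \ref{double} \ref{double-2}, $\beta=(t-2)/2$. An arc $f$ with $b(f)=0$ would now have $b(\rho(f))=t-2\notin\{0,\beta\}$. Hence $b=(t-2)/2$ on all arcs, and (c) follows from Lemma \ref{double} \ref{double-3}.

It remains to show that (c) implies (b). In $\Cay(\mathbb Z_q,\{1\})$ and $\Cay(\mathbb Z_{2q},\{1,2\})$ we have, respectively,
\begin{equation}\label{cyc}
\begin{aligned}
\wz\partial(0,j)&=(j,\,q-j)&&(0<j<q),\\
\wz\partial(0,j)&=(\lceil j/2\rceil,\,q-\lfloor j/2\rfloor)&&(0<j<2q).
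\end{aligned}
\end{equation}
In both cases the two-way distance determines $j$. So $\cA(\Delta)$ is the commutative algebra of all circulant matrices.

For $D(T)$ with $I+S$ Hadamard of order $t\geq4$, the definition and Lemma \ref{double} give
\begin{equation}\label{had}
Z^2=I,\qquad AZ=ZA=A^\top,\qquad A^2=\frac{t-2}2(A+A^\top)+(t-1)Z.
\end{equation}
Thus $I,A,A^\top,Z$ are the matrices of the two-way distances $(0,0)$, $(1,2)$, $(2,1)$, $(2,2)$. By \eqref{had}, their span is the algebra generated by the commuting matrices $A$ and $Z$.
\end{proof}

\begin{remark}\label{team}
In \cite{YLW}, the first family is described by means of the doubly regular $(t,2)$-team tournaments of type II from \cite{JJKS14}, with $4\mid t$. These are the orientations of the complete multipartite graph with $t$ parts of size $2$ in which each vertex has one out-neighbour in every other part, and $A^2$ is a linear combination of $A+A^\top$ and $Z$. The first condition says that any two parts induce a circuit of length $4$, that is, the digraph is a double. By Lemma \ref{double}, the second then says that $I+S$ is Hadamard. Since the order of a Hadamard matrix is $1$, $2$ or a multiple of $4$, the two descriptions agree.
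\end{remark}

\begin{prop}\label{prodwdr}
Let $\Gamma=\Delta\circ(\Sigma_x)_{x\in V(\Delta)}$, where $\Delta$ is basic and each $\Sigma_x$ is regular and semicomplete. Then $\Gamma$ is weakly distance-regular if and only if
\begin{enumerate}
\item the $\Sigma_x$ are weakly distance-regular, with the same set $E$ of two-way distances and the same intersection numbers;
\item $E\cap\wz\partial(\Delta)=\{(0,0)\}$; and
\item $\Delta$ satisfies the conditions of Proposition \ref{basicwdr}.
\end{enumerate}
In that case $\Gamma$ is commutative.
\end{prop}
\begin{proof}
Let $\Gamma$ be weakly distance-regular. The matrix $Z^2\in\cA(\Gamma)$ has entries $|Z(a)\cap Z(b)|$ and a constant diagonal entry $c$. By Lemma \ref{product} \ref{product-2}, vertices $a$ and $b$ lie in the same fibre exactly when $(Z^2)_{ab}=c$. So there is a set $E\subseteq\wz\partial(\Gamma)$ such that $a$ and $b$ lie in the same fibre exactly when $\wz\partial(a,b)\in E$.

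Every fibre therefore has size $m=\sum_{\wz i\in E}k_{\wz i}$. Since each $k_{\wz i}$ is positive, Lemma \ref{product} \ref{product-3} gives $\wz\partial(\Sigma_x)=E$ for all $x$, and it also gives (ii). For $\wz i\in E$, the matrix $A_{\wz i}(\Gamma)$ is block diagonal with blocks $A_{\wz i}(\Sigma_x)$. Restricting the products of these matrices to a fibre proves (i).

The sum of the matrices $A_{(1,s)}(\Gamma)$ with $(1,s)\notin E$ is $A_\Delta\otimes J_m$. Hence its square $mA_\Delta^2\otimes J_m$ lies in $\cA(\Gamma)$. By Lemma \ref{product} \ref{product-3}, $\Delta$ satisfies Proposition \ref{basicwdr} (a). This proves (iii).

Conversely, assume (i)--(iii). By (i), the numbers $k_{\wz i}$ of $\Sigma_x$ do not depend on $x$, and the fibres have a common size $m$. For $\wz i\in E$, let $M_{\wz i}$ be the block diagonal matrix with blocks $A_{\wz i}(\Sigma_x)$. Note that $\sum_{\wz i\in E}M_{\wz i}=I\otimes J_m$. By (ii) and Lemma \ref{product} \ref{product-3}, $\cA(\Gamma)$ is spanned by the matrices $M_{\wz i}$ and the matrices $X\otimes J_m$ with $X\in\cA(\Delta)$. Each of these two families spans a commutative algebra, by (i), (iii) and Lemma \ref{semi}. Finally,
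$$M_{\wz i}(X\otimes J_m)=k_{\wz i}(X\otimes J_m)=(X\otimes J_m)M_{\wz i}.$$
So $\cA(\Gamma)$ is a commutative algebra.
\end{proof}

The weak distance-regularity of these products was already verified, by direct counting, in \cite[Section 6]{YLW}.

\section{Proofs of Theorems \ref{main1} and \ref{main2}}

\begin{proof}[Proof of Theorem~\ref{main2}]
Lemma \ref{oneside} shows that (a) and (b) are equivalent. By Propositions \ref{decomp} and \ref{reduced}, (b) implies (c). By Lemma \ref{product} \ref{product-1}, (c) implies (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Clearly (b) implies (a).

Assume (a). The $(x,x)$-entry of $AZA^\top$ is zero exactly when $N^+(x)$ is semicomplete, and that of $A^\top ZA$ is zero exactly when $N^-(x)$ is semicomplete. Both matrices lie in $\cA(\Gamma)$, and so have constant diagonal. Hence $\Gamma$ is locally out-semicomplete or locally in-semicomplete. As $\Gamma$ is connected and regular, Theorem \ref{main2} gives $\Gamma\simeq\Delta\circ(\Sigma_x)_{x\in V(\Delta)}$ with $\Delta$ basic and regular semicomplete fibres. Conditions (i)--(iii) of Proposition \ref{prodwdr} hold.

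If $\Delta\simeq\Cay(\mathbb Z_{iq},\{1,i\})$ with $i\in\{1,2\}$ and $q\geq4$, then $\Gamma$ is in family (iii). Otherwise, by Proposition \ref{basicwdr}, $\Delta$ is isomorphic to $\Cay(\mathbb Z_6,\{1,2\})$ or to $D(T)$ with $T$ as in the theorem. Then $(1,2),(2,1)\in\wz\partial(\Delta)$ by \eqref{cyc} and \eqref{had}. Proposition \ref{prodwdr} (ii) and Lemma \ref{semi} give $E\subseteq\{(0,0),(1,1)\}$. So the fibres are complete and of the same size, and $\Gamma$ is in family (i) or (ii). This proves (c).

Now assume (c), and let $\Delta$ be the first factor of the product. Conditions (i) and (iii) of Proposition \ref{prodwdr} hold, and we check (ii). In the first two families, $E\subseteq\{(0,0),(1,1)\}$ and $\Delta$ has no edges. In the third, the coordinates of a nonzero member of $\wz\partial(\Delta)$ have sum at least $q\geq4$ by \eqref{cyc}, while those of a member of $E$ have sum at most $3$ by Lemma \ref{semi}. So $\Gamma$ is weakly distance-regular and commutative. It is locally semicomplete by Lemma \ref{product} \ref{product-1}, and (b) holds.
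\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor1} and \ref{cor2}]
Corollary \ref{cor1} follows from Lemma \ref{semi} if the digraph is semicomplete, and from Theorem \ref{main1} otherwise.

Let $\Gamma$ be connected, vertex-transitive, locally out-semicomplete and not semicomplete. It is regular, so it is a product $\Delta\circ(\Sigma_x)_{x\in V(\Delta)}$ as in Theorem \ref{main2}. By Lemma \ref{product} \ref{product-2}, automorphisms of $\Gamma$ permute the fibres. Hence $\Delta$ is vertex-transitive and the $\Sigma_x$ are isomorphic. An automorphism taking a vertex to another vertex of the same fibre preserves that fibre, so the $\Sigma_x$ are vertex-transitive. Conversely, a lexicographic product of vertex-transitive digraphs is vertex-transitive, and Lemma \ref{product} \ref{product-1} gives the other properties.
\end{proof}

\begin{remark}\label{sharp}
In a product as in Theorem \ref{main2} (c), no vertex is joined to all the others. The following two digraphs have such a vertex, although they are strongly connected, locally semicomplete and not semicomplete.

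(i) Add to a circuit of length $4$ an edge between two opposite vertices. The resulting digraph satisfies $|N^+(x)|=|N^-(x)|$ for every $x$.

(ii) Take $\Cay(\mathbb Z_6,\{1,2\})\circ(\Sigma_x)_{x\in\mathbb Z_6}$, where $\Sigma_x=K_4$ for even $x$ and $\Sigma_x=\Cay(\mathbb Z_5,\{1,2\})$ for odd $x$. Add a vertex $v$, with arcs from $v$ to all vertices in even fibres and arcs to $v$ from all vertices in odd fibres. Two vertices which are not joined lie in fibres of opposite parity, so \eqref{star} still holds. Every vertex has exactly $12$ out-neighbours. In the reversed digraph, every vertex has exactly $12$ in-neighbours.

Hence none of these three weaker conditions can replace regularity in Theorem \ref{main2}.
\end{remark}

\end{document}
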